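\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{theorem}{Main Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}
\title[Number of singular points]{Number of singular points of a hypersurface in $\mathbb{C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{primary: 14J70, secondary: 14B05, 32S30, 32S35, 32S40}
\keywords{Lin--Zaidenberg problem, Lefschetz number, monodromy at infinity, spectrum}

\begin{abstract}
We prove that a fibre of a polynomial on $\mathbb{C}^n$ with proper gradient has at most $(2n+1)b+1$ singular points, where $b$ is its middle Betti number. The same bound holds for the fibres of a deformation of any isolated hypersurface singularity. The proof rests on a sharp inequality between the Lefschetz numbers of the monodromies at zero and at infinity.
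\end{abstract}

\maketitle

\section{Introduction}

A basic problem on affine hypersurfaces is to control their singularities when the topology is fixed and the degree is not. V.~Lin and M.~Zaidenberg [LZ1] proved that an irreducible simply connected curve in $\C^2$ has at most one singular point. In [LZ2] they asked whether the topology of an irreducible plane curve always bounds the number of its cusps. They suggested the bound $2b+1$, where $b$ is the first Betti number.

M.~Borodzik and H.~\.Zo\l\k{a}dek [BZ] obtained this bound for curves homeomorphic to $\C^*$, and Borodzik [Bo1] treated curves with one place at infinity. S.~Orevkov [Or], extending an argument of K.~Tono [To], showed that any irreducible plane curve has at most $(11b+17)/2$ singular points. These works use the Bogomolov--Miyaoka--Yau inequality, which also restricts the singular points of surfaces [Mi]. In higher dimensions the classical estimates, such as Varchenko's [Va], are in terms of the degree.

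The problem has a local version, in which one deforms an isolated singularity and counts the singular points of a nearby fibre. If this fibre is acyclic, there is only one such point. This is the non-splitting theorem of Gabrielov, Lazzeri and L\^e [Ga, La, Le]. For a positive Betti number the closest results known to us are those of Massey [Ma] and, for plane curves, of Borodzik [Bo2]. The first bound involves a L\^e number of the total space, and the second involves the $M$-number of the central singularity.

In this paper we give a bound in terms of the Betti number alone, in every dimension and in both settings. Put
\[
c_n=2n-(-1)^n .
\]

\begin{theorem}
Let $n\geq 2$ and let $X$ be either

(a) a fibre of a polynomial $F:\C^n\to\C$ whose gradient is proper, that is, $|\nabla F(x)|\to\infty$ as $|x|\to\infty$; or

(b) a nearby fibre, taken in a Milnor ball, of a deformation of an isolated hypersurface singularity in $\C^n$.

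Then $X$ has at most $c_nb+1$ singular points, where $b=b_{n-1}(X)$.
\end{theorem}

No restriction is placed on the degree or on the types of the singular points. Case (a) includes every polynomial whose leading form, for some positive weights, has an isolated critical point. It also includes every polynomial which is Newton non-degenerate at infinity and contains a monomial $x_i^{a_i}$, $a_i\geq2$, for each $i$.

Some condition at infinity is necessary. For $n\geq3$ there are irreducible contractible fibres of tame polynomials with arbitrarily many singular points. Moreover, the bound $2b+1$ is false in case (a) for every $n$, and $c_2=3$ cannot be lowered there. The examples are given in Section 3.7.

Case (a) follows from two theorems. For a polynomial $F$, let $\Lambda_0(F)$ and $\Lambda_\infty(F)$ be the Lefschetz numbers of the monodromy of its generic fibre along a very small and a very large circle centred at $0$.

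\begin{theoremA}
Let $F$ be any non-constant polynomial on $\C^n$, and let $b$ be the sum of the reduced Betti numbers of $F^{-1}(0)$. Then
\[
|\Lambda_0(F)-\Lambda_\infty(F)|\leq 2nb .
\]
The constant $2n$ is the best possible for every $n$.
\end{theoremA}

\begin{theoremB}
If $n\geq2$ and the gradient of $F$ is proper, then $\Lambda_\infty(F)=0$.
\end{theoremB}

Theorem A allows arbitrary singularities, both at finite distance and at infinity. Theorem B is a counterpart at infinity of A'Campo's theorem [AC1] that the Lefschetz number of a critical point vanishes.

The idea of the proof is the following. By A'Campo's theorem each singular point changes $\Lambda_0$ by exactly one, however complicated the point is. On the other hand, $\Lambda_0-\Lambda_\infty$ is, up to a constant factor, the first Fourier coefficient of a function $\Psi(\alpha)$ built from the Hodge numbers of the local system $F^{-\alpha}$. These Hodge numbers are non-negative and their sum is at most $b$, so $\Psi$ is bounded. Integration of an inequality over the unit circle was used in [Bo2] for Tristram--Levine signatures. Here we integrate against an oscillating weight, and this removes the dependence on the singularities.

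We do not obtain the bound $2b+1$ for arbitrary irreducible plane curves. We also do not know whether $c_n$ can be replaced by an absolute constant.

\section{Invariants of singular points}

This section collects the results that we use. Cohomology has complex coefficients, and the \textit{Lefschetz number} of a map $h:Z\to Z$ is
\[
\Lambda(h)=\sum_k(-1)^k\operatorname{tr}\bigl(h^*\,|\,H^k(Z)\bigr).
\]
For a simple normal crossing (SNC) divisor $D=\bigcup D_i$ we write $D_i^\circ=D_i\setminus\bigcup_{j\neq i}D_j$.

\subsection{Local invariants of hypersurface singularities}

Let $z$ be a holomorphic function on a reduced analytic space $G$, and let $z(q)=0$. Embed $G$ locally in an affine space. For $0<\delta\ll\varepsilon\ll1$ the function $z$ fibres the set
\begin{equation}\label{tube}
T_\varepsilon(q)=G\cap B_\varepsilon(q)\cap\{|z|=\delta\}
\end{equation}
over a circle. This is the \textit{Milnor--L\^e fibration}. For small $\varepsilon<\varepsilon'$ and $\delta\ll\varepsilon$, the inclusion $T_\varepsilon(q)\subset T_{\varepsilon'}(q)$ is a homotopy equivalence on the fibres. We denote the Lefschetz number of the monodromy by $\Lambda(z,q)$.

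The next two facts are due to A'Campo [AC1, AC2]; see also [Di, Section 6.1].

\begin{proposition}\label{acampo}
(a) If $f:(\C^n,0)\to(\C,0)$ has a critical point at $0$, then $\Lambda(f,0)=0$.

(b) Let $Y$ be a manifold and $\rho:Y\to G$ a proper map which is an isomorphism over $\{z\neq0\}$. Suppose that the divisor $\sum M_iH_i$ of $z\circ\rho$ has SNC support. Then
\[
\Lambda(z,q)=\sum_{M_i=1}\chi\bigl(H_i^\circ\cap\rho^{-1}(q)\bigr).
\]
\end{proposition}

Now let $f$ have an isolated critical point with Milnor number $\mu$. We shift its \textit{spectrum} $a_1,\dots,a_\mu$ so that it is symmetric about $0$. Then $|a_j|<n/2$, and the eigenvalues of the monodromy in degree $n-1$ are $(-1)^ne^{2\pi ia_j}$; see [St]. Proposition \ref{acampo}(a) becomes
\begin{equation}\label{trace}
\sum_{j=1}^\mu\cos 2\pi a_j=1 .
\end{equation}
Introduce the even function
\[
g_f(t)=\#\{j:\ |a_j-t|<1/2\}.
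\]
For almost all $t$ we have $\sum_{k\in\mathbb Z}g_f(t+k)=\mu$.

Let $f_s$ be a holomorphic deformation of $f=f_0$, and let $B$ be a Milnor ball of $f$. A \textit{nearby fibre} is a set $X=B\cap f_s^{-1}(0)$ with $s$ small. Let $f^{(1)},\dots,f^{(N)}$ be the germs of $f_s$ at the singular points of $X$. Then $X$ is homotopy equivalent to a bouquet of
\begin{equation}\label{jump}
b=\mu(f)-\sum_{i=1}^N\mu(f^{(i)})
\end{equation}
spheres of dimension $n-1$. Steenbrink [St], extending a result of Varchenko [Va], proved that every interval $(a,a+1]$ contains at least as many spectral numbers of $f$ as of all the $f^{(i)}$ together. We use this in the following form.

\begin{proposition}\label{semi}
For almost all $t$ we have $g_f(t)\geq\sum_{i=1}^N g_{f^{(i)}}(t)$.
\end{proposition}

\subsection{Invariants of a polynomial}

Let $F$ be a non-constant polynomial, $X=F^{-1}(0)$ and $U=\C^n\setminus X$. A \textit{completion} of $U$ is a smooth projective variety $Y\supset U$ such that $D=Y\setminus U$ is an SNC divisor. We write
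\[
\operatorname{div}F=\sum m_iD_i .
\]
The integers $m_i$ may have either sign or be zero. The global form of A'Campo's formula reads as follows; compare [GLM].

\begin{proposition}\label{global}
For any completion of $U$,
\[
\Lambda_0(F)=\sum_{m_i=1}\chi(D_i^\circ),\qquad
\Lambda_\infty(F)=\sum_{m_i=-1}\chi(D_i^\circ).
\]
\end{proposition}

\begin{proof}
We recall the argument. Blowing up an intersection of components of $D$ does not change the old sets $D_i^\circ$. The new set is a bundle of tori of positive dimension, so it has $\chi=0$. After finitely many such blow-ups $F$ becomes a morphism $Y\to\PP^1$.

Nearby cycles commute with proper direct images. Hence $\Lambda_0$ is the integral, with respect to the Euler characteristic, of local Lefschetz numbers over the zero fibre in $Y$. At a point lying exactly on the components $D_i$, $i\in I$, the local fibre in $U$ is given by $\prod_{i\in I}z_i^{m_i}=\delta$ and $z_i\neq0$ for $i\in I$. If $|I|\geq2$, it is up to homotopy a union of tori of positive dimension. The monodromy acts on it by a translation, so the local number is $0$. If $I=\{i\}$, the monodromy permutes $m_i$ contractible pieces cyclically. This gives the first formula, and the second follows in the same way from $1/F$.
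\end{proof}

The polynomial $F$ is \textit{tame} if $|\nabla F|$ is bounded away from zero outside a compact set. The gradient of $F$ is proper if and only if $F+\ell$ is tame for every linear form $\ell$. The next result is due to Broughton [Br].

\begin{proposition}\label{tame}
If $F$ is tame, then $X$ is homotopy equivalent to a bouquet of $b$ spheres of dimension $n-1$, where $b$ is the sum of the Milnor numbers of the critical points of $F$ outside $X$.
\end{proposition}

Broughton also proved that convenient polynomials which are Newton non-degenerate at infinity are tame. If $F$ contains monomials $x_i^{a_i}$ with all $a_i\geq2$, then adding $\ell$ does not affect the faces of the Newton polyhedron that miss the origin. This is why such polynomials fall under case (a).

\begin{lemma}\label{zero}
If $n\geq2$, $F$ is tame and $X$ has $N$ singular points, then
\[
\Lambda_0(F)=1+(-1)^{n-1}b-N .
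\]
\end{lemma}

\begin{proof}
Take Milnor balls around the singular points of $X$, and a small disc $\Delta\subset\C$ around $0$. On the part of $F^{-1}(\Delta)$ outside the balls, the vector field $\overline{\nabla F}/|\nabla F|^2$ is bounded, and the fibres are transversal to the Milnor spheres. So constant vector fields on $\Delta$ have bounded lifts tangent to these spheres, and $F$ is a trivial fibration outside the balls.

Thus the monodromy can be taken to be the identity outside the local Milnor fibres. These fibres contribute $0$ by Proposition \ref{acampo}(a). Their boundaries are closed manifolds of odd dimension and also contribute $0$. Hence $\Lambda_0=\chi(X)-N$, and Proposition \ref{tame} gives the value of $\chi(X)$.
\end{proof}

For real $\alpha$ put
\[
L_\alpha=\mathcal O_Y\Bigl(\sum\lfloor m_i\alpha\rfloor D_i\Bigr),\qquad
h^{p,q}(\alpha)=\dim H^q\bigl(Y,\Omega^p_Y(\log D)\otimes L_\alpha\bigr).
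\]
The operator $d+\alpha\,dF/F$ is a logarithmic connection on $L_\alpha$. Its residue along $D_i$ is the fractional part $\{m_i\alpha\}\in[0,1)$. So $L_\alpha$ is Deligne's canonical extension of the unitary local system $\LL_\alpha$ on $U$ spanned by $F^{-\alpha}$. By a theorem of Timmerscheidt [Ti], the logarithmic Hodge spectral sequence of such an extension degenerates at $E_1$. This gives the following.

\begin{proposition}\label{hodge}
We have $\sum_{p+q=k}h^{p,q}(\alpha)=\dim H^k(U,\LL_\alpha)$.
\end{proposition}

Our main tool is the quantity
\begin{equation}\label{Psi}
\Psi(\alpha)=\sum_{p,q}(-1)^{p+q}\Bigl(p-\frac n2\Bigr)h^{p,q}(\alpha).
\end{equation}

\subsection{Scheme of the proof of Main Theorem}

In case (a) we may assume that $X=F^{-1}(0)$. Theorems A and B give $|\Lambda_0(F)|\leq2nb$. Then Lemma \ref{zero} yields
\[
N=1+(-1)^{n-1}b-\Lambda_0(F)\leq c_nb+1 .
\]
It remains to carry out the following steps.

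\begin{itemize}
\item[A] We compute $\Psi$ (A1) and bound it (A2). Its first Fourier coefficient gives Theorem A (A3).
\item[B] We write $\Lambda_\infty$ as the integral of a constructible function over a vector space (B1). We then show that this function is invariant under $\C^*$ (B2), which gives Theorem B.
\item[C] We prove case (b), with the spectrum in place of the numbers $h^{p,q}(\alpha)$.
\end{itemize}

\section{Proof of Main Theorem}

\subsection{Step A1}

The following identity is a Hodge-theoretic relative of the formulas of Loeser and Sabbah [LS] and of Saito and Terasoma [ST] for determinants of periods. We derive it directly from the Riemann--Roch theorem.

\begin{lemma}\label{RR}
For every real $\alpha$,
\[
\Psi(\alpha)=\sum_i\chi(D_i^\circ)\Bigl(\{m_i\alpha\}-\frac12\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be the Chern roots of $T_Y(-\log D)$, and let $\gamma_k$ be its Chern classes. Since $\sum m_iD_i$ is principal, the real first Chern class of $L_\alpha$ is
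\[
\lambda=-\sum\{m_i\alpha\}D_i .
\]
Put $\chi^p=\chi(Y,\Omega^p_Y(\log D)\otimes L_\alpha)$. For a formal variable $u$, the Riemann--Roch theorem gives
\begin{equation}\label{HRR}
\sum_p(-1)^pe^{pu}\chi^p=\int_Y e^\lambda\operatorname{td}(Y)\prod_{j=1}^n\bigl(1-e^{u-\xi_j}\bigr).
\end{equation}
Give $u$ and the divisor classes degree one. We have
\[
1-e^{u-\xi_j}=(\xi_j-u)\Bigl(1+\frac{u-\xi_j}2+\cdots\Bigr),\qquad
\operatorname{td}(Y)=1+\frac{\gamma_1+D}2+\cdots .
\]
Therefore the integrand in \eqref{HRR} equals
\[
\bigl(\gamma_n-u\gamma_{n-1}+\dots+(-u)^n\bigr)\Bigl(1+\frac{nu}2+\frac D2+\lambda\Bigr)
\]
modulo terms of degree at least $n+2$. After integration those terms affect only $u^2$ and higher powers. Comparing the coefficients of $u^0$ and $u^1$, we find
\[
\sum_p(-1)^p\chi^p=\gamma_n,\qquad
\sum_p(-1)^pp\,\chi^p=\frac n2\gamma_n-\gamma_{n-1}\cdot\Bigl(\frac D2+\lambda\Bigr).
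\]
Hence $\Psi(\alpha)=\sum_i(\{m_i\alpha\}-\frac12)\,\gamma_{n-1}\cdot D_i$.

Let $E_i=D_i\setminus D_i^\circ$. The exact sequence
\[
0\to\mathcal O_{D_i}\to T_Y(-\log D)|_{D_i}\to T_{D_i}(-\log E_i)\to0
\]
shows that $\gamma_{n-1}\cdot D_i$ is the top Chern number of $T_{D_i}(-\log E_i)$. By the logarithmic Gauss--Bonnet formula this number is $\chi(D_i^\circ)$.
\end{proof}

\subsection{Step A2}

Here $F$ is any non-constant polynomial and $b=\sum_k\dim\widetilde H^k(X)$.

\begin{lemma}\label{betti}
For all but finitely many $\alpha\in[0,1)$ we have
\[
\sum_k\dim H^k(U,\LL_\alpha)\leq b .
\]
\end{lemma}

\begin{proof}
Let $j:U\to\C^n$ be the inclusion. Take an embedded resolution $\pi:W\to\C^n$ of $X$ which is an isomorphism over $U$, and let $j':U\to W$ be the inclusion. For all but finitely many $\alpha$, the monodromy of $\LL_\alpha$ around every component of $\pi^{-1}(X)$ is non-trivial. A non-trivial rank one local system on a torus has no cohomology, so $j'_!\LL_\alpha=Rj'_*\LL_\alpha$. As $\pi$ is proper, it follows that $j_!\LL_\alpha=Rj_*\LL_\alpha$. Thus
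\[
H^*(U,\LL_\alpha)=H^*(\C^n,j_!\LL_\alpha).
\]

Outside a large closed ball $B$ the pair $(\C^n,X)$ is topologically a product with a half-line. So the last group can be computed on $B$. Triangulate $B$ so that $X\cap B$ is a subcomplex, and choose a branch of $\log F$ on each open simplex not contained in $X$. The simplicial cochain complex of $j_!\LL_\alpha$ has one generator for each such simplex. Its differentials are matrices of Laurent polynomials in $\tau=e^{2\pi i\alpha}$.

For all but finitely many $\tau$, the ranks of these matrices are at least their ranks at $\tau=1$. The total dimension of the cohomology is then at most its value at $\tau=1$. But for $\tau=1$ the complex computes $H^k(\C^n,X)=\widetilde H^{k-1}(X)$.
\end{proof}

In \eqref{Psi} we have $|p-n/2|\leq n/2$. So Proposition \ref{hodge} and Lemma \ref{betti} give
\begin{equation}\label{bound}
|\Psi(\alpha)|\leq\frac{nb}2\quad\text{for almost all }\alpha .
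\end{equation}

\subsection{Step A3}

The Fourier series of $\{t\}-\frac12$ is $-\sum_{k\geq1}\sin(2\pi kt)/(\pi k)$. Hence, for an integer $m$,
\[
2\pi\int_0^1\Bigl(\{m\alpha\}-\frac12\Bigr)\sin2\pi\alpha\,d\alpha=
\begin{cases}
-1,& m=1,\\
\phantom{-}1,& m=-1,\\
\phantom{-}0,&\text{otherwise.}
\end{cases}
\]
By Lemma \ref{RR} and Proposition \ref{global},
\[
\Lambda_\infty(F)-\Lambda_0(F)=2\pi\int_0^1\Psi(\alpha)\sin2\pi\alpha\,d\alpha .
\]
By \eqref{bound}, the absolute value of the right side is at most $2\pi\cdot\frac{nb}2\cdot\frac2\pi=2nb$.

To see that this is sharp, take $F=\prod_{i=1}^nx_i(1-x_i)$. Its zero set retracts onto the boundary of the real unit cube, so $b=1$. On $Y=(\PP^1)^n$ there are $2n$ components with $m_i=1$ and $n$ components with $m_i=-2$. Each has $\chi(D_i^\circ)=(-1)^{n-1}$. Thus $|\Lambda_0|=2n$ and $\Lambda_\infty=0$. This proves Theorem A.

\subsection{Step B1}

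In this step and the next the gradient of $F$ is proper. The following lemma is a simple instance of the invariance of the monodromy at infinity in families; compare [HZ].

\begin{lemma}\label{linear}
For every affine linear function $\ell$ we have $\Lambda_\infty(F+\ell)=\Lambda_\infty(F)$.
\end{lemma}

\begin{proof}
Put $F_s=F+s\ell$ for $s\in[0,1]$. Choose $r$ such that $|\nabla F_s|\geq1$ for $|x|\geq r$, and then $R$ such that $|F_s|<R$ for $|x|\leq r$. On the set $\{(x,s):|F_s(x)|\geq R\}$ consider the equation
\[
\frac{dx}{ds}=-\ell(x)\,\frac{\overline{\nabla F_s(x)}}{|\nabla F_s(x)|^2}.
\]
The value $F_s(x(s))$ is constant along its solutions. The right side grows at most linearly in $x$, so the solutions exist on all of $[0,1]$. The flow identifies the fibrations $F$ and $F+\ell$ over $\{|c|\geq R\}$.
\end{proof}

Let $G\subset\PP^{n+1}$ be the closure of the graph $y=F(x)$, with homogeneous coordinates $[x_0:x_1:\dots:x_n:y]$. Put
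\[
P=\{x_0=0\},\qquad v=[0:\dots:0:1]\in P .
\]
We identify $G\setminus P$ with $\C^n$. Choose a projective resolution $\rho:Y\to G$ which is an isomorphism over $\C^n$ and such that $\rho^*P=\sum M_iH_i$ has SNC support $H$. Define a constructible function on $P$ by
\[
\psi(q)=\sum_{M_i=1}\chi\bigl(H_i^\circ\cap\rho^{-1}(q)\bigr).
\]

Take a general hyperplane $\Pi=\{y+a_0x_0+\dots+a_nx_n=0\}$, and let $\ell=a_0+\sum_{i\geq1}a_ix_i$. By Bertini's theorem, $\rho^*\Pi+H$ is a reduced SNC divisor. Since $\operatorname{div}(F+\ell)=\rho^*\Pi-\sum M_iH_i$, Lemma \ref{linear} and Proposition \ref{global} give
\begin{equation}\label{euler}
\Lambda_\infty(F)=\sum_{M_i=1}\chi\bigl(H_i^\circ\setminus\rho^{-1}(\Pi)\bigr)=\int_{P\setminus\Pi}\psi\,d\chi .
\end{equation}
We regard $P\setminus\Pi$ as a vector space with origin $v$.

\begin{lemma}\label{vertex}
We have $\psi(v)=0$.
\end{lemma}

\begin{proof}
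Suppose that $e\in H_i^\circ$ and $\rho(e)=v$. Take a small disc transversal to $H_i$ at $e$. On this disc all the functions $x_j/y$ vanish at $e$, and $x_0/y$ has order $M_i$. The punctured disc tends to infinity in $\C^n$, so $x_j/x_0$ has a pole for some $j\geq1$. Then
\[
x_0/y=(x_0/x_j)(x_j/y)
\]
has order at least two. Hence $M_i\geq2$, and the sum defining $\psi(v)$ has no non-zero terms.
\end{proof}

\subsection{Step B2}

We claim that $\psi$ is constant on every line in $P$ through $v$, with $v$ removed. After renumbering the variables, such a punctured line lies in the chart $x_1\neq0$ with coordinates
\[
z=x_0/x_1,\qquad u_j=x_j/x_1\ \ (2\leq j\leq n),\qquad w=y/x_1 .
\]
The line is given by $z=0$ and $u=\mathrm{const}$. The part $G^*$ of $G$ where $z\neq0$ is the graph
\[
w=\omega(z,u):=zF(1/z,u/z).
\]
On $G^*$ we have
\begin{equation}\label{deriv}
\frac{\partial\omega}{\partial u_j}=\partial_jF,\qquad
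z\frac{\partial\omega}{\partial z}=w-\partial_1F-\sum_{j\geq2}u_j\,\partial_jF .
\end{equation}

\begin{lemma}\label{steep}
If a sequence of points of $G^*$ has $z\to0$ and $(u,w)$ bounded, then $|\partial_u\omega|\to\infty$ along it.
\end{lemma}

\begin{proof}
Suppose not. Then the closure of the constructible set
\[
Z=\{(z,u,\omega,\partial_u\omega):z\neq0\}
\]
contains a point with $z=0$. Choose a holomorphic arc, with parameter $\tau$, which starts at this point and lies in $Z$ for $\tau\neq0$. Differentiating $w=\omega(z,u)$ along the arc, we obtain
\[
z\frac{\partial\omega}{\partial z}=\frac z{z'}\bigl(w'-\partial_u\omega\cdot u'\bigr).
\]
The expression in parentheses is holomorphic in $\tau$, and $z/z'\to0$. By \eqref{deriv} all partial derivatives of $F$ are bounded on the arc. But its first affine coordinate $1/z$ tends to infinity. This contradicts the properness of the gradient.
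\end{proof}

Take two points $q=(0,u^0,w^0)$ and $q'=(0,u^0,w^0+c)$ of the line. By Proposition \ref{acampo}(b), $\psi(q)$ and $\psi(q')$ are the Lefschetz numbers of the fibrations \eqref{tube} at these points. This remains true for a point outside $G$, where the fibration is empty.

Consider on $G^*$ the vector field
\[
\dot z=0,\qquad \dot u=c\,\frac{\overline{\partial_u\omega}}{|\partial_u\omega|^2},\qquad \dot w=c .
\]
It is tangent to $G^*$ and preserves $z$. Fix $\varepsilon>0$ small for both $q$ and $q'$. Let $\delta\ll\varepsilon$. By Lemma \ref{steep}, the field is defined and satisfies $|\dot u|<\varepsilon$ at all points of $G^*$ with $|z|=\delta$ in the unit neighbourhood of the segment $[q,q']$. So its flows for the times $1$ and $-1$, starting near $q$ and $q'$ respectively, differ from the translations by $\pm(q'-q)$ by less than $\varepsilon$. They give maps over the circle $|z|=\delta$:
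\[
T_\varepsilon(q)\longrightarrow T_{2\varepsilon}(q')\longrightarrow T_{3\varepsilon}(q)\longrightarrow T_{4\varepsilon}(q').
\]
The composition of any two consecutive maps is an inclusion, and hence a homotopy equivalence on the fibres. Therefore the middle map induces an isomorphism on the cohomology of the fibres. As it is a map of fibrations, this isomorphism commutes with the monodromy. Thus $\psi(q)=\psi(q')$, which proves the claim.

Now project $P\setminus(\Pi\cup\{v\})$ from $v$ onto $\PP^{n-1}$. The fibres are copies of $\C^*$ on which $\psi$ is constant, so the integral of $\psi$ over each fibre is zero. Together with Lemma \ref{vertex} and \eqref{euler}, this gives $\Lambda_\infty(F)=0$. Theorem B is proved, and with it case (a).

\subsection{Step C}

We return to the notation of Section 2.1 and put
\[
g=g_f-\sum_{i=1}^Ng_{f^{(i)}},\qquad K=\lceil n/2\rceil .
\]
The function $g$ is even. By Proposition \ref{semi} and \eqref{jump}, almost everywhere
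\begin{equation}\label{g}
0\leq g\leq g_f,\qquad \sum_{k\in\mathbb Z}g(t+k)=b .
\end{equation}
In particular, $g$ vanishes almost everywhere outside $[-K-\frac12,K+\frac12]$.

Let $\varphi(t)=-2\pi t\sin2\pi t$. For every real $a$,
\[
\int_{a-1/2}^{a+1/2}\varphi(t)\,dt=-\cos2\pi a .
\]
So \eqref{trace} gives $\int g_f\varphi=-1$, and the same holds for each $f^{(i)}$. Since $g$ and $\varphi$ are even,
\[
N-1=\int_{\mathbb R}g\varphi\,dt=2\int_0^{1/2}\sum_{k\in\mathbb Z}g(t+k)\,\varphi(t+k)\,dt .
\]
For $0<t<\frac12$ only the terms with $k\geq-K$ contribute. For these terms
\[
\varphi(t+k)=2\pi(-k-t)\sin2\pi t\leq2\pi(K-t)\sin2\pi t .
\]
Using \eqref{g}, we get
\[
N-1\leq2b\int_0^{1/2}2\pi(K-t)\sin2\pi t\,dt=(4K-1)b=c_nb .
\]
This proves case (b) and finishes the proof of Main Theorem. \qed

\medskip

The shifted spectrum does not change when squares of new variables are added to $f$. So, if the Hessian of $f$ has corank $r\geq1$, the same argument with $K=\lceil r/2\rceil$ gives $N\leq c_rb+1$.

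\subsection{Examples}

Let $Q=x_3^2+\dots+x_n^2$, with $Q=0$ for $n=2$. We write $x,y$ for the first two coordinates.

\medskip

\emph{(i) The Betti number bounds neither the degree nor the Milnor numbers.} For $k\geq2$ the polynomial
\[
F=y\bigl(x^2-(y-1)^k\bigr)+Q
\]
has a weighted leading form of type $D_{k+2}$, so its gradient is proper. Its zero fibre has two nodes and a point of type $A_{k-1}$. Thus $N=3$ and $b=1$ for every $k$.

\medskip

\emph{(ii) The bound $2b+1$ fails in case (a).} Let
\[
F=x(1-x)\,y(1-y)+Q .
\]
If $y\to\infty$ and $\partial_xF$ stays bounded, then $x\to\frac12$ and so $\partial_yF\to\infty$. By symmetry the gradient is proper. There are five critical points, all non-degenerate, and four of them lie on $X$. Hence $N=4$ and $b=1$. For $n=2$ this is equality in Main Theorem, and for $n\geq3$ the hypersurface is irreducible.

\medskip

\emph{(iii) Properness cannot be weakened to tameness.} Let $p(x)$ be a polynomial of degree $N$ with simple roots, and let
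\[
F=p(x)\,y+Q .
\]
If $\nabla F\to0$ along a sequence, then $x$ approaches the roots of $p$ and the other coordinates tend to zero. So $F$ is tame. The maps $(x,t^2y,tx_3,\dots,tx_n)$, $t\in[0,1]$, retract $X$ onto the $x$-axis, so $X$ is contractible. It has $N$ singular points, and it is irreducible for $n\geq3$. Here Theorem A and Lemma \ref{zero} give $\Lambda_\infty(F)=1-N$.

\end{document}
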